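\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\title{The Karoubi--Hamida Integral as a Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fact}{\operatorname{fact}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bl}{\mathbf{l}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of the infinite series formula of Choo, Mannan, S\'anchez-Garc\'ia and Snaith for the universal Borel class, in every odd degree $n\ge3$. The series turns out to be the Taylor series of a single logarithm, taken in the algebra of matrix-valued differential forms. The rule $\log(cG)=\log c+\log G$ then makes it applicable to every tuple of matrices. The formula as originally printed counts a Jacobian twice and is false; we prove the corrected statement. We also show that the cyclotomic covolume $V_1(F)$, which the series was designed to compute, is always zero.
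\end{abstract}

\section{Introduction}

The Borel regulator of a number field is obtained by evaluating universal cohomology classes on the homology of the discrete group $GL(\mathbb C)$. Hamida \cite{Ha}, following Karoubi, represented the class of odd degree $n$ by an integral $\varphi(X_0,\dots,X_n)$ over an $n$-simplex of positive definite matrices. The main theorem of Choo, Mannan, S\'anchez-Garc\'ia and Snaith \cite[Theorem 5.4]{CMSS} expands $\varphi$ as an explicit series, provided that a certain matrix function $A$ on the $(n-1)$-simplex $\Delta$ has norm less than $1$.

Their calculation takes seven steps. It rearranges the integrand and multiplies together $n-1$ series, one of them differentiated. To meet the norm condition they use the cocycle identity, which replaces one tuple by $n+1$ tuples \cite[\S5.3]{CMSS}. For $n=3$ they return to a single tuple by a combinatorial study of cyclic words \cite[Appendix A.4]{CMSS}.

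Our approach (Section \ref{sec:series}) is to treat the inhomogeneous form $A+dA$ as one element of an algebra. A few lines then give
\begin{equation}\label{eq:intro}
\varphi(X_0,\dots,X_n)=n\int_\Delta\Tr\log(1+A+dA),
\end{equation}
with no condition on $A$. The series formula (Theorem \ref{thm:main}) is the expansion $\log(1+z)=z-z^2/2+\cdots$. Rescaling the argument of the logarithm only adds a $0$-form, so a single series suffices for every tuple and every $n$ (Corollary \ref{cor:scale}). The product of series, the cocycle identity and the combinatorial lemma are no longer needed.

Two points of \cite{CMSS} have to be corrected; all our references are to the arXiv version. Firstly, its Theorem 5.4 cannot be proved as printed. The denominator $|\bm|+2n-2$ must be $|\bm|+n-1$, and the matrices $U_j$ are misstated when $X_n\neq1$. Appendix \ref{app:example} gives a counterexample. We prove the theorem with these repairs and no additional hypothesis. Secondly, the elements of $K_3$ of a cyclotomic field to which the series is applied are torsion (Section \ref{sec:V1}). Error bounds and running time are treated in Appendix \ref{app:comp}.

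\begin{remark}
From \cite{CMSS} we keep the description of the simplex as a cone, the use of cyclicity of the trace, and the integration of monomials. Choo and Snaith \cite{CS} treat the $p$-adic analogue by expanding all $n$ inverses in the integrand separately. Adding an element to its differential is a device familiar from Cuntz and Quillen \cite{CQ}. Traces of odd powers are also assembled into a logarithm in the queer determinant of Bernstein and Leites (see \cite{Sh}). The scale invariance of the integrand is well known (see \cite[\S4.1]{Br}). For $N\times N$ matrices with $n=2N-1$, Rojas \cite{Ro} converts the simplex integral into a different logarithmic integral, over $\mathbb{CP}^{N-1}$. We do not know of an earlier statement of (\ref{eq:intro}).
\end{remark}

\section{Expanding the universal Borel class}\label{sec:series}

We fix notation in \S\ref{sec:setup} and prove the series formula in \S\ref{sec:proof}. The norm condition is dealt with in \S\ref{sec:norm}, and the case $n=3$ in \S\ref{sec:three}. Throughout, $n\ge3$ is odd.

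\subsection{The integral}\label{sec:setup}

Let $\Delta_n=\{(x_0,\dots,x_n) : x_j\ge0,\ \sum x_j=1\}$, oriented by $dx_0\cdots dx_{n-1}$. For $X_0,\dots,X_n\in GL_N(\mathbb C)$, \emph{Hamida's function} is
\[
\varphi=\varphi(X_0,\dots,X_n)=\int_{\Delta_n}\Tr\,(\nu^{-1}d\nu)^n,
\qquad \nu=\sum_{j=0}^n x_jX_j^*X_j .
\]
By \cite{Ha}, a non-zero constant multiple of $\varphi(X_0^*,\dots,X_n^*)$ is a homogeneous cocycle representing the universal Borel class of degree $n$. This is the reason for studying $\varphi$, and it plays no part in the proof.

Replacing every $X_j$ by $X_jg$ conjugates $\nu^{-1}d\nu$ by $g$, and so preserves $\varphi$. Taking $g=X_n^{-1}$, we may use
\[
\nu=\sum_{j=0}^n x_jH_j,\qquad H_j=(X_jX_n^{-1})^*(X_jX_n^{-1}),\qquad H_n=1 .
\]
Let $\Delta=\{(s_0,\dots,s_{n-1}) : s_j\ge0,\ \sum s_j=1\}$, oriented by $ds_1\cdots ds_{n-1}$. Put $U_0=H_0-1$ and $U_j=H_j-H_0$ for $1\le j\le n-1$, and define on $\Delta$
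\[
A=\sum_{j=0}^{n-1}s_j(H_j-1)=U_0+\sum_{j=1}^{n-1}s_jU_j,\qquad\quad D=A+dA .
\]

The values of $D$ lie in the finite-dimensional algebra $M_N(\mathbb C)\otimes\bigwedge(ds_1,\dots,ds_{n-1})$. The elements with no component of degree $0$ form a nilpotent ideal. Hence $1+D$ has the same spectrum as the positive definite matrix $1+A$, and it has a principal logarithm
\[
\log(1+D)=\int_0^1(1+tD)^{-1}D\,dt .
\]
For a matrix of forms $\alpha$ on $\Delta$ we write $\tau(\alpha)=\int_\Delta\Tr\alpha$, where only the component of top degree $n-1$ contributes. Recall that $\Tr(\alpha\beta)=(-1)^{pq}\Tr(\beta\alpha)$ if $\alpha$ and $\beta$ have degrees $p$ and $q$.

\subsection{The series}\label{sec:proof}

\paragraph{Step 1} \textit{Recognise the logarithm} \smallskip

\noindent Parametrise $\Delta_n$ by $[0,1]\times\Delta$, setting $x_n=1-t$ and $x_j=ts_j$ for $j<n$. This is a diffeomorphism of the interiors. It preserves orientation, since $dx_0\cdots dx_{n-1}=t^{n-1}dt\,ds_1\cdots ds_{n-1}$. Now $\nu=1+tA$, and with $Y=\nu^{-1}A$ and $Z=\nu^{-1}dA$ we have
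\[
\nu^{-1}d\nu=Y\,dt+tZ,\qquad\quad 1+tD=\nu\,(1+tZ).
\]
In the $n$th power of the first expression, only the $n$ terms containing $dt$ exactly once survive. They are cyclic rotations of each other, and have the same trace because $n$ is odd. Thus
\[
\varphi=n\int_0^1\tau\big((tZ)^{n-1}Y\big)\,dt .
\]
The second expression has inverse $\sum_{j=0}^{n-1}(-tZ)^j\nu^{-1}$. So $(tZ)^{n-1}Y$ is exactly the top component of $(1+tD)^{-1}A$. Likewise the top component of $(1+tD)^{-1}dA$ is $-t^{n-2}Z^{n-1}$. Its trace is zero, because rotating an even number of $1$-forms changes the sign. Therefore
\begin{equation}\label{eq:log}
\varphi=n\int_0^1\tau\big((1+tD)^{-1}A\big)\,dt=n\,\tau\big(\log(1+D)\big),
\end{equation}
which proves (\ref{eq:intro}).

\paragraph{Step 2} \textit{Expand it} \smallskip

\noindent Suppose that $\norm A\le\rho<1$ on $\Delta$, for some submultiplicative norm. A non-zero word in $A$ and $dA$ contains $dA$ at most $n-1$ times, so $D^k=O(k^{n-1}\rho^{k-n+1})$ uniformly on $\Delta$. The geometric series for $(1+tD)^{-1}$ therefore converges uniformly on $[0,1]\times\Delta$, and (\ref{eq:log}) gives
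\begin{equation}\label{eq:series}
\varphi=n\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,\tau(D^{k-1}A).
\end{equation}

\paragraph{Step 3} \textit{Read off the coefficients} \smallskip

\noindent The top component of $D^{k-1}A$ is the sum of the words of length $k$ of the form
\[
A^{p}\,dA\,A^{m_2}\,dA\cdots A^{m_{n-1}}\,dA\,A^{p'},\qquad p\ge0,\quad p'\ge1 .
\]
Under the trace we may move $A^{p'}$ to the front, and a given value of $m_1=p+p'$ arises in $m_1$ ways. Writing $\bm=(m_1,\dots,m_{n-1})$ and $|\bm|=\sum m_i$, we obtain
\begin{equation}\label{eq:words}
\tau(D^{k-1}A)=\sum_{|\bm|=k-n+1}m_1\,\tau\big(A^{m_1}dA\cdots A^{m_{n-1}}dA\big).
\end{equation}

It remains to put this in the notation of \cite{CMSS}. For $\bl=(l_1,\dots,l_{n-1})$ let $s^{\bl}=s_1^{l_1}\cdots s_{n-1}^{l_{n-1}}$, and define the matrices $U(\bm,\bl)$ by
\[
A^{m_1}dA\cdots A^{m_{n-1}}dA=\sum_{|\bl|\le|\bm|}U(\bm,\bl)\,s^{\bl}\,ds_1\cdots ds_{n-1}.
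\]
In other words, $U(\bm,\bl)=\sum\operatorname{sgn}(\pi)\,w_1U_{\pi(1)}\cdots w_{n-1}U_{\pi(n-1)}$. Here $\pi$ runs over the permutations of $1,\dots,n-1$, and the $w_i$ run over words of length $m_i$ in $U_0,\dots,U_{n-1}$ which together contain $U_j$ exactly $l_j$ times for each $j\ge1$. The monomials are integrated by Dirichlet's formula \cite[\S12.5]{WW}:
\[
\fact(\bl):=\int_\Delta s^{\bl}\,ds_1\cdots ds_{n-1}=\frac{l_1!\cdots l_{n-1}!}{(|\bl|+n-1)!}.
\]
Substituting (\ref{eq:words}) in (\ref{eq:series}), with $k=|\bm|+n-1$, completes the proof of the main theorem.

\begin{thm}\label{thm:main}
Let $n\ge3$ be odd, let $X_0,\dots,X_n\in GL_N(\mathbb C)$, and let $A$ and the $U_j$ be as in \S\ref{sec:setup}. If $\norm A<1$ on $\Delta$ for some submultiplicative norm, then
\[
\varphi(X_0,\dots,X_n)=n\sum_{|\bm|=0}^\infty\frac{(-1)^{|\bm|-1}}{|\bm|+n-1}\;m_1\sum_{|\bl|\le|\bm|}\fact(\bl)\,\Tr U(\bm,\bl).
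\]
Here $\bm$ and $\bl$ run over $\mathbb Z_{\ge0}^{\,n-1}$, and the series converges as the limit of its partial sums over $|\bm|\le K$.
\end{thm}

\begin{remark}
Step 1 shows that $\tau((1+tD)^{-1}dA)=0$ for all $t\in[0,1]$. Comparing Taylor coefficients gives $\tau(D^{k-1}A)=\tau(D^k)$. So (\ref{eq:series}) is the logarithmic series of (\ref{eq:intro}), term by term.
\end{remark}

\subsection{Meeting the norm condition}\label{sec:norm}

Let $\lambda_-$ and $\lambda_+$ be the least and the greatest of the eigenvalues of $H_0,\dots,H_{n-1}$.

\begin{cor}\label{cor:scale}
Let $X_0,\dots,X_n\in GL_N(\mathbb C)$ be arbitrary. For $c>0$, replacing $X_n$ by $c^{-1/2}X_n$ does not change $\varphi$. If $c=2/(\lambda_++\lambda_-)$, the new tuple satisfies
\[
\norm A\le\frac{\lambda_+-\lambda_-}{\lambda_++\lambda_-}<1
\]
in the spectral norm, so that Theorem \ref{thm:main} applies to it.
\end{cor}

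\begin{proof}
The replacement multiplies $H_0,\dots,H_{n-1}$, and hence $1+D$, by $c$. This adds the $0$-form $\log c$ to the logarithm in (\ref{eq:log}), and $\tau$ vanishes on $0$-forms. The new $A$ is a convex combination of the hermitian matrices $cH_j-1$. Their eigenvalues lie in $[c\lambda_--1,\,c\lambda_+-1]$, which gives the bound.
\end{proof}

Thus the universal Borel class can be evaluated on any cycle of odd degree $n\ge3$ by summing one series for each tuple in the cycle.

\subsection{The series in degree three}\label{sec:three}

The following is \cite[Theorem 5.11]{CMSS}, with the denominator $k+3$ corrected to $k+1$.

\begin{cor}
For $n=3$, under the hypothesis of Theorem \ref{thm:main},
\[
\varphi=3\sum_{k\ge1}\frac{(-1)^k}{k+1}\sum_{i_1,\dots,i_k=0}^2\ \sum_{j:\,i_j=2}(k-2j+1)\,\fact(n_1,n_2-1)\,\Tr(U_1U_{i_1}\cdots U_{i_k}),
\]
where $n_r$ is the number of the indices $i_1,\dots,i_k$ equal to $r$.
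\end{cor}

\begin{proof}
Insert $dA=U_1ds_1+U_2ds_2$ in (\ref{eq:words}), and rotate the factor $U_1$ coming from $dA$ to the front. This gives
\[
\tau(D^kA)=\sum_{m_1+m_2=k-1}(m_2-m_1)\int_\Delta\Tr(U_1A^{m_1}U_2A^{m_2})\,ds_1ds_2 .
\]
Put $m_1=j-1$ and $m_2=k-j$, multiply out the powers of $A$, and use (\ref{eq:series}).
\end{proof}

\section{Evaluating $V_1$ of a cyclotomic field}\label{sec:V1}

This section is independent of the previous one. We first recall the construction of \cite[\S2]{CMSS}. Let $R=\mathbb Z[t,t^{-1}]$, and consider the elements $a=\diag(t,t^{-1},1)$ and $b=\diag(-t,1,-t^{-1})$ of the stable elementary group $E(R)$. Let $Z_1$ be any $3$-chain in the bar complex of $E(R)$ with boundary $[a|b]-[b|a]$, and put
\[
Z_2=\sum_{r=0}^{q-1}\big([a^r|a|b]-[a^r|b|a]+[b|a^r|a]\big).
\]
Let $F$ be the $q$th cyclotomic field, $q\ge3$, and let $u\in F$ be a primitive $q$th root of unity. At $t=u$ the boundary of $Z_2$ telescopes to $q([a|b]-[b|a])$, so $qZ_1-Z_2$ becomes a cycle. Its class $\mathcal Z_u\in H_3(E(F))$ is the Hurewicz image of an element $z_u\in K_3(F)$. The number $V_1(F)$ is the absolute value of a determinant whose entries are values of the Borel class on the $\mathcal Z_u$, under the complex embeddings of $F$.

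In \cite{CMSS} a choice of $Z_1$ with 6844 terms is found by computer. No explicit choice is needed to determine $V_1(F)$.

\begin{prop}
Every $\mathcal Z_u$ is a torsion class. Consequently $V_1(F)=0$.
\end{prop}

\begin{proof}
Let $M\subset E(R)$ be the group generated by $a$, $b$ and
\[
w=\begin{pmatrix}1&0&0\\0&0&1\\0&-1&0\end{pmatrix}.
\]
Conjugation by $w$ interchanges $a$ and $a'=\diag(t,1,t^{-1})$, and $b^2=(a')^2$. For diagonal $x,y\in M$ let $x\wedge y\in H_2(M)$ be the class of $[x|y]-[y|x]$. This pairing is antisymmetric. It is bilinear, being induced by the Pontryagin product of the diagonal subgroup. It is invariant under conjugation by $w$, since inner automorphisms act trivially on homology. Hence
\[
2(a\wedge b)=2(a\wedge a')=a\wedge a'+a'\wedge a=0 .
\]
Choose a $3$-chain $W$ of $M$ with boundary $2([a|b]-[b|a])$, and write
\[
2(qZ_1-Z_2)=q(2Z_1-W)+(qW-2Z_2).
\]

The first summand is a cycle of $E(R)$. By the Hurewicz theorem for the simply connected space $BE(R)^+$, the group $H_3(E(R))$ is a quotient of
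\[
K_3(R)\cong K_3(\mathbb Z)\oplus K_2(\mathbb Z)\cong\mathbb Z/48\oplus\mathbb Z/2
\]
(see \cite{We}). So this cycle has torsion class.

At $t=u$ the second summand also becomes a cycle. It lies in the bar complex of the image of $M$, which consists of $3\times3$ monomial matrices with non-zero entries $\pm u^j$. That group is finite, so its $H_3$ is torsion. Thus $\mathcal Z_u$ is torsion, and the Borel class vanishes on it under every embedding.
\end{proof}

The kernel of the Borel regulator map is torsion, so the $z_u$ are torsion too. In particular, the numerical estimate $V_1(\mathbb Q(e^{2\pi i/3}))\approx0.02$ reported in \cite[Appendix B]{CMSS} is not correct.

\appendix

\section{Error and running time}\label{app:comp}

Let $\rho<1$ bound the spectral norm of $A$, and let $a_k$ be the $k$th term of (\ref{eq:series}), including the factor $n$. The top component of $D^{k-1}A$ consists of $\binom{k-1}{n-1}$ words. Each gives $(n-1)!$ products when the factors $dA$ are expanded, and $\Delta$ has volume $1/(n-1)!$. Hence $a_k=0$ for $k<n$, and
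\[
|a_k|\le\frac{nN}{k}\binom{k-1}{n-1}\norm{U_1}\cdots\norm{U_{n-1}}\,\rho^{\,k-n+1}\qquad(k\ge n).
\]

For computation, (\ref{eq:series}) is best left unexpanded. Fix $n$. The form $D^k$ is a polynomial of degree at most $k$ in $s_1,\dots,s_{n-1}$, so it has $O(k^{n-1})$ matrix coefficients. Passing from $D^k$ to $D^{k+1}$ takes $O(k^{n-1})$ matrix multiplications. The first $K$ terms therefore take $O(K^n)$ of them. The algorithm of \cite[Appendix A.2]{CMSS}, for $n=3$, forms $3^k$ products for the $k$th term alone.

\section{A counterexample to the printed formula}\label{app:example}

In Step 2 of \cite[\S5.2]{CMSS} the differential form is pulled back to $[0,1]\times\Delta$ and is also multiplied by the Jacobian $t^{n-1}$, which the pull-back already contains. Inserting this extra factor in the integral in (\ref{eq:log}) turns the denominator $k$ of (\ref{eq:series}) into $k+n-1=|\bm|+2n-2$. The result is exactly the printed series.

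To see that the difference matters, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. They are hermitian, they anticommute, and $\sigma_1\sigma_2\sigma_3=i$. For small $\varepsilon>0$ take $n=3$, $X_3=1$ and $X_j=(1+\varepsilon\sigma_{j+1})^{1/2}$ for $j=0,1,2$. (Adding an identity block makes $N$ as large as desired.) Then $\nu=1+\varepsilon(x_0\sigma_1+x_1\sigma_2+x_2\sigma_3)$, and directly from the definition
\[
\Tr\,(\nu^{-1}d\nu)^3=\big(12i\varepsilon^3+O(\varepsilon^4)\big)\,dx_0dx_1dx_2,\qquad \varphi=2i\varepsilon^3+O(\varepsilon^4).
\]
In either series the only contribution of order $\varepsilon^3$ comes from $\bm=(1,0)$, and
\[
\tau(A\,dA\,dA)=\tfrac12\Tr\big(U_0(U_1U_2-U_2U_1)\big)=2i\varepsilon^3 .
\]
Theorem \ref{thm:main} multiplies this by $3/3$, in agreement with the direct calculation. The printed series multiplies it by $3/5$, which is wrong for either orientation of the simplex.

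Finally, the printed $U_j$ agree with ours when $X_n=1$, but not in general. In the example, replacing $X_3=1$ by the scalar matrix $i$ leaves $\varphi$ unchanged. It reverses the sign of the printed $U_0=X_n^*(X_0^*X_0-1)X_n^{-1}$, and with it the sign of the leading term.

\begin{thebibliography}{99}

\bibitem{Br} F.~Brown, \emph{Invariant differential forms on complexes of graphs and Feynman integrals}, SIGMA \textbf{17} (2021), 103.

\bibitem{CMSS} Z.~Choo, W.~Mannan, R.~J.~S\'anchez-Garc\'ia and V.~P.~Snaith, \emph{Computing Borel's regulator}, arXiv:0908.3765.

\bibitem{CS} Z.~Choo and V.~P.~Snaith, \emph{$p$-adic cocycles and their regulator maps}, arXiv:0904.3300.

\bibitem{CQ} J.~Cuntz and D.~Quillen, \emph{Algebra extensions and nonsingularity}, J.~Amer.\ Math.\ Soc.\ \textbf{8} (1995), 251--289.

\bibitem{Ha} N.~Hamida, \emph{Description explicite du r\'egulateur de Borel}, C.~R.\ Acad.\ Sci.\ Paris S\'er.~I Math.\ \textbf{330} (2000), 169--172.

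\bibitem{Ro} J.~D.~Rojas, \emph{On explicit formulas for Grassmannian polylogarithms and Gelfand--MacPherson forms}, arXiv:2610.35754.

\bibitem{Sh} V.~Shander, \emph{Invariant functions on supermatrices}, arXiv:math/9810112.

\bibitem{We} C.~A.~Weibel, \emph{The $K$-book}, Graduate Studies in Mathematics 145, Amer.\ Math.\ Soc., 2013.

\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson, \emph{A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
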